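\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title{Finding Monochromatic Matchings in Steiner Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeBiasio and Tait asked how large a monochromatic matching must appear when the edges of a Steiner triple system on $n$ vertices are colored red and blue.
For a random system the answer is known to be $(1/4+o(1))n$.
We show that for the worst system it is $(3/14+o(1))n$.
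We also show that with any fixed number $r\geq 10$ of colors it is $(1/(2r)+o(1))n$.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Alon, Frankl and Lov\'asz~\cite{AFL}, which extends a result of Cockayne and Lorimer~\cite{CL} on graphs, determines the Ramsey numbers of hypergraph matchings.
It says in particular that every $r$-coloring of the triples of an $n$-set has a monochromatic matching with $\lfloor (n+r-1)/(r+2)\rfloor$ edges, and that no more can be guaranteed.
Gishboliner, Glock, Michaeli and Sgueglia~\cite{GGMS} showed that the same holds asymptotically in sparse random hypergraphs.

It is natural to ask what happens in a design.
A 3-uniform hypergraph is \emph{linear} if each pair of vertices lies in at most one edge, and it is a \emph{Steiner triple system} if each pair lies in exactly one.
Such a system on $n$ vertices exists if and only if $n\equiv 1,3\pmod 6$, and we call these orders \emph{admissible}.
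All colorings in this paper are colorings of edges.
Following work of Gy\'arf\'as~\cite{Gy} on monochromatic components, DeBiasio and Tait posed the next question as Problem~7.4(i) of~\cite{DT}.

\begin{quest}[DeBiasio and Tait]\label{q:DT}
How large a monochromatic matching is there in an arbitrary 2-coloring of a Steiner triple system on $n$ vertices?
\end{quest}

They asked for three things: a lower bound valid for all systems, an upper bound for an infinite family of systems, and the answer for a uniformly random system.
The last of these was recently found by Keevash and Michaeli~\cite{KM}.
They proved that in a random system, with high probability, every $r$-coloring has a monochromatic matching with $(1/(r+2)-o(1))n$ edges, just as in the complete hypergraph.
Their argument uses the fact that any three large disjoint sets are crossed by an edge, and this can fail badly in a general system.

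Here we treat the other two parts.
For admissible $n$, let $m_r(n)$ be the largest $m$ such that every $r$-coloring of every Steiner triple system on $n$ vertices has a monochromatic matching with $m$ edges.
Every system has an almost perfect matching (see~\cite{FR}), and we may keep its most frequent color.
We may also restrict to the system an extremal coloring of all triples.
These two observations give
$$\left(\frac{1}{3r}-o(1)\right)n\leq m_r(n)\leq\left(\frac1{r+2}+o(1)\right)n,$$
and we are not aware of better bounds in the literature.
For two colors they place the constant between $1/6$ and $1/4$.
Neither endpoint is correct.

\begin{theorem}[Main Theorem]\label{thm:main}
As $n$ tends to infinity through admissible orders,
$$m_2(n)=\left(\frac{3}{14}+o(1)\right)n.$$
\end{theorem}

With many colors, the worst system loses a factor of nearly two against a random one.

\begin{theorem}\label{thm:many}
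For every fixed $r\geq 10$, as $n$ tends to infinity through admissible orders,
$$m_r(n)=\left(\frac{1}{2r}+o(1)\right)n.$$
\end{theorem}

Each vertex of a Steiner triple system has degree $(n-1)/2$.
Both lower bounds are therefore special cases of the following statement, in which the number of vertices is arbitrary.

\begin{theorem}\label{thm:degree}
Let $c_2=3/7$, and let $c_r=1/r$ for $r\geq 10$.
For each such $r$ and each $\gamma>0$ there is $\delta_0$ such that every $r$-colored linear 3-uniform hypergraph with minimum degree at least $\delta\geq\delta_0$ has a monochromatic matching with at least $(c_r-\gamma)\delta$ edges.
\end{theorem}

The proof has five parts.
First, we take a minimum fractional cover in each of two colors and list its weights in decreasing order.
Looking at the edges through a single vertex gives a relation between the two lists.
Second, we show that this relation forces one of the covers to be heavy; this is where the constant $3/7$ appears.
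Third, we prove the corresponding fractional bound for many colors by a counting argument.
Fourth, we spread out a fractional matching and round it using Kahn's form of the Frankl--R\"odl theorem.
Lastly, we construct colorings which show that the bounds are tight.

The passage from fractional covers to fractional matchings to matchings is a known scheme.
It was used by Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} and, with one cover for each color, by Keevash and Michaeli~\cite{KM}.
The latter deduce their fractional bound from the Alon--Frankl--Lov\'asz theorem.
That route is not available here, and Sections~\ref{sec:rank}--\ref{sec:many} replace it.

\section{Ranking the Vertices}\label{sec:rank}

A \emph{fractional matching} of a hypergraph assigns nonnegative weights to the edges so that the weights at each vertex sum to at most 1.
A \emph{fractional cover} assigns nonnegative weights to the vertices so that the weights in each edge sum to at least 1.
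By linear programming duality, the largest total weight of a fractional matching equals the smallest total weight of a fractional cover.

We will record a fractional cover as a function on an interval of length 14.

\begin{definition}\label{def:profile}
A \emph{profile} is a bounded, non-increasing, left-continuous function $w:(0,14]\to[0,\infty)$.
For $p,q\in(0,14)$, we say that $w$ \emph{reaches} the point $(p,q)$ if
$$w(x)+w(y)+w(z)\geq 1\quad\text{for all }x,y,z>0\text{ with }x+y\leq q\text{ and }z\leq p.$$
Two profiles $h$ and $k$ are \emph{complementary} if for all $p,q\in(0,14)$, either $h$ reaches $(p,q)$ or $k$ reaches $(14-p,14-q)$.
\end{definition}

Note that the last condition is symmetric in $h$ and $k$.

\begin{lemma}\label{lemma:rank}
Let $H$ be a linear 3-uniform hypergraph with minimum degree at least $\delta$, where $\delta$ is a positive integer, and color its edges red and blue.
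Let $f$ and $g$ be fractional covers of the red and the blue edges, respectively.
Then there are complementary profiles $h$ and $k$ with
$$\int_0^{14}h\leq\frac7\delta\sum_v f(v)\qquad\text{and}\qquad\int_0^{14}k\leq\frac7\delta\sum_v g(v).$$
\end{lemma}

\begin{proof}
Let $n$ be the number of vertices.
Since $H$ is linear, $n\geq 2\delta+1$.
List the values of $f$ as $f_1\geq\dots\geq f_n$ and, separately, those of $g$ as $g_1\geq\dots\geq g_n$.
Put $m=\delta/7$ and define
$$h(x)=f_{\lceil xm\rceil},\qquad k(x)=g_{\lceil xm\rceil}\qquad(0<x\leq 14).$$
These are profiles, and their integrals are $\frac1m\sum_{i\leq 2\delta}f_i$ and $\frac1m\sum_{i\leq 2\delta}g_i$.
It remains to show that they are complementary.

Fix $p,q\in(0,14)$, and let $P=\lceil pm\rceil$ and $P'=\lceil(14-p)m\rceil$, so that $P+P'\leq 2\delta+1\leq n$.
At most $P-1$ vertices have $f$-value above $f_P$, and at most $P'-1$ have $g$-value above $g_{P'}$.
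Hence some vertex $v$ satisfies both
$$f(v)\leq h(p)\qquad\text{and}\qquad g(v)\leq k(14-p).$$
Suppose $v$ lies in $\rho$ red edges and $\rho'$ blue edges.
Then $2\rho+2\rho'\geq 14m$, so $2\rho\geq qm$ or $2\rho'\geq(14-q)m$.
We show that in the first case $h$ reaches $(p,q)$.
The same argument shows that in the second case $k$ reaches $(14-p,14-q)$.

Let $0<x\leq y$ with $x+y\leq q$, and let $0<z\leq p$.
Put $i=\lceil xm\rceil$ and $j=\lceil ym\rceil$.
Then $i+j<qm+2\leq 2\rho+2$, so $i+j\leq 2\rho+1$.
Name the vertices $u_1,\dots,u_n$ so that $f(u_a)=f_a$.
Deleting $v$ from its red edges leaves $\rho$ disjoint pairs.
At most $i-1$ of them meet $\{u_1,\dots,u_{i-1}\}$, and at most $(j-i)/2$ lie inside $\{u_i,\dots,u_{j-1}\}$.
Since
$$(i-1)+\frac{j-i}{2}=\frac{i+j}{2}-1<\rho,$$
one of the pairs is $\{u_a,u_b\}$ with $a\geq i$ and $b\geq j$.
Therefore
$$1\leq f(u_a)+f(u_b)+f(v)\leq h(x)+h(y)+h(z),$$
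as required.
\end{proof}

\section{Cutting the Interval}\label{sec:cut}

The following lemma is the heart of the paper.

\begin{lemma}\label{lemma:cut}
If $h$ and $k$ are complementary profiles, then $\int_0^{14}h\geq 3$ or $\int_0^{14}k\geq 3$.
\end{lemma}

We will bound the integral of a profile from below by cutting $(0,9)$ into triples of intervals.
Before we prove the lemma, we set up some terminology for this.

A \emph{row} is a triple $(X,Y,Z)$ of intervals
$$X=(x,x+\ell),\qquad Y=(y,y+\ell),\qquad Z=(z,z+\ell)$$
of a common length $\ell$.
The \emph{point} of the row is $(z+\ell,\,x+y+\ell)$.
Thus its first coordinate is the right end of $Z$, and its second is the left end of $X$ plus the right end of $Y$.
Rows of length zero will be ignored.

For a profile $w$ and an integer $1\leq a\leq 9$, write $w_a=\int_{a-1}^a w$.
We abbreviate the triple $\{a,b,c\}$ of such integers to $abc$, and call it \emph{heavy} for $w$ if $w_a+w_b+w_c\geq 1$.

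\begin{fact}\label{fact:basic}
Let $w$ be a profile.
\begin{enumerate}
\item\label{mono} If $w$ reaches $(p,q)$, then it reaches $(p',q')$ whenever $p'\leq p$ and $q'\leq q$.
\item\label{closed} The set of points reached by $w$ is closed in $(0,14)^2$.
\item\label{row} If $w$ reaches the point of a row $(X,Y,Z)$ of length $\ell$, then $\int_Xw+\int_Yw+\int_Zw\geq\ell$.
\item\label{heavy} If $w$ reaches $(p,q)$, and $c\leq p$ and $a+b\leq q+1$, then $\{a,b,c\}$ is heavy for $w$.
\end{enumerate}
\end{fact}

\begin{proof}
Part~(\ref{mono}) is immediate.
For~(\ref{closed}), let $(p,q)$ be a limit of points reached by $w$, and let $x+y\leq q$ and $z\leq p$.
Then $w(\lambda x)+w(\lambda y)+w(\lambda z)\geq1$ for each $0<\lambda<1$, and left-continuity lets us take $\lambda\to1$.
For~(\ref{row}), integrate the inequality $w(x+u)+w(y+\ell-u)+w(z+u)\geq 1$ over $0<u<\ell$.
Part~(\ref{heavy}) follows from~(\ref{mono}) and~(\ref{row}) with $\ell=1$.
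\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:cut}]
Suppose that both integrals are less than 3.
Then each $w\in\{h,k\}$ has the following two properties.
\begin{itemize}
\item[(A)] If the intervals of some rows partition $(0,9)$, apart from endpoints, then $w$ fails to reach the point of at least one of these rows.
\item[(B)] In any partition of $\{1,\dots,9\}$ into three triples, some triple is not heavy for $w$.
\end{itemize}
Here (A) follows from Fact~\ref{fact:basic}(\ref{row}), because the lengths of the rows add up to 3.
We use Fact~\ref{fact:basic}(\ref{mono}) and~(\ref{heavy}) from now on without comment.
We also use repeatedly that if one profile fails to reach $(p,q)$, then the other reaches $(14-p,14-q)$.

A profile that reaches $(5,12)$ has the heavy triples $149$, $258$, $367$.
A profile that reaches $(6,9)$ has the heavy triples $149$, $258$, $367$ as well: the roles of $c$ are now played by $4,5,6$ rather than by $1,2,3$.
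By (B), neither $h$ nor $k$ reaches either point.
Consequently
\begin{equation}\label{eq:start}
\text{both profiles reach $(9,2)$ and $(8,5)$.}
\end{equation}

\begin{claim}\label{claim:167}
The triple $167$ is heavy for both profiles.
\end{claim}

\begin{proof}
For $0<t<1$, the following two rows partition $(0,9)$.
$$\begin{array}{ccc|c}
X&Y&Z&\text{point}\\ \hline
(0,\,1-t)&(1-t,\,2-2t)&(8+t,\,9)&(9,\,2-2t)\\
(2-2t,\,4-t)&(4-t,\,6)&(6,\,8+t)&(8+t,\,8-2t)
\end{array}$$
Both profiles reach the first point by~\eqref{eq:start}, so by (A) neither reaches the second.
Hence each $w\in\{h,k\}$ reaches $(6-t,\,6+2t)$, which gives
$$w(t)+w(6+t)+w(6-t)\geq 1.$$
Integrating over $0<t<1$ proves the claim.
\end{proof}

\begin{claim}\label{claim:onesided}
Neither profile reaches both $(5,9)$ and $(9,5)$.
\end{claim}

\begin{proof}
Suppose that $h$ reaches both.
Then $357$ and $249$ are heavy for $h$, and so is $167$ by Claim~\ref{claim:167}.
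Applying (B) to the partitions $249,357,168$ and $249,167,358$, we find that
\begin{equation}\label{eq:light}
\text{neither $168$ nor $358$ is heavy for $h$.}
\end{equation}
So $h$ reaches neither $(6,8)$ nor $(5,10)$, and therefore $k$ reaches $(8,6)$ and $(9,4)$.

For $0<t<1$, the following six rows partition $(0,9)$.
$$\begin{array}{ccc|c}
X&Y&Z&\text{point}\\ \hline
(0,\,t)&(5-t,\,5)&(8,\,8+t)&(8+t,\,5)\\
(t,\,1)&(3,\,4-t)&(8+t,\,9)&(9,\,4)\\
(1,\,1+t)&(7-t,\,7)&(6-t,\,6)&(6,\,8)\\
(1+t,\,2)&(4,\,5-t)&(7+t,\,8)&(8,\,6)\\
(2,\,2+t)&(4-t,\,4)&(7,\,7+t)&(7+t,\,6)\\
(2+t,\,3)&(5,\,6-t)&(6,\,7-t)&(7-t,\,8)
\end{array}$$
If $k$ reached both $(8+t,5)$ and $(7-t,8)$, then it would reach all six points, contrary to (A).
Hence $h$ reaches $(6-t,9)$ or $(7+t,6)$.
In the first case we take $(x,y,z)=(t,\,7+t,\,6-t)$ in Definition~\ref{def:profile}, and in the second we take $(x,y,z)=(t,\,6-t,\,7+t)$.
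Either way,
$$h(t)+h(6-t)+h(7+t)\geq 1.$$
Integrating over $0<t<1$ shows that $168$ is heavy for $h$, which contradicts~\eqref{eq:light}.
\end{proof}

\begin{claim}\label{claim:twosided}
It is impossible that each of the two profiles reaches both $(5,9)$ and $(6,8)$.
\end{claim}

\begin{proof}
Suppose otherwise.
For $w\in\{h,k\}$, let $t_w$ be the least $t\in[0,1]$ such that $w$ reaches $(7-t,8)$.
It exists by Fact~\ref{fact:basic}(\ref{closed}), since $t=1$ qualifies.
We may assume that $t_h\leq t_k$, and we put $t=t_k$.
Then $h$ reaches $(7-t,8)$.

We check that $h$ also reaches $(7+t,6)$.
If $t=0$, this holds because $h$ reaches $(7,8)$.
If $t>0$, then for every $t'\in[0,t)$ the profile $k$ fails to reach $(7-t',8)$, so $h$ reaches $(7+t',6)$.
Now apply Fact~\ref{fact:basic}(\ref{closed}).

Together with~\eqref{eq:start} and our assumption, this shows that $h$ reaches all the points in the following table.
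$$\begin{array}{ccc|c}
X&Y&Z&\text{point}\\ \hline
(0,\,1)&(8,\,9)&(4,\,5)&(5,\,9)\\
(1,\,1+t)&(7-t,\,7)&(6-t,\,6)&(6,\,8)\\
(1+t,\,2)&(3,\,4-t)&(7+t,\,8)&(8,\,5)\\
(2,\,2+t)&(4-t,\,4)&(7,\,7+t)&(7+t,\,6)\\
(2+t,\,3)&(5,\,6-t)&(6,\,7-t)&(7-t,\,8)
\end{array}$$
These rows partition $(0,9)$, contrary to (A).
\end{proof}

We can now finish the proof.
The triple $159$ is heavy for a profile that reaches $(5,9)$ or $(9,5)$.
The triple $267$ is heavy for one that reaches $(7,7)$ or $(6,8)$, and $348$ is heavy for one that reaches $(8,6)$.
So (B) gives the following.
\begin{itemize}
\item[(C)] If a profile $w\in\{h,k\}$ reaches one of $(5,9)$, $(9,5)$ and one of $(7,7)$, $(6,8)$, then $w$ does not reach $(8,6)$.
\end{itemize}

Suppose that one of the profiles fails to reach $(9,5)$.
Then the other reaches $(5,9)$, and so fails to reach $(9,5)$ by Claim~\ref{claim:onesided}.
It follows that the first profile reaches $(5,9)$ too.
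Thus both profiles reach $(9,5)$, or both reach $(5,9)$.

One of the profiles reaches $(7,7)$, say $h$.
By (C), $h$ does not reach $(8,6)$, so $k$ reaches $(6,8)$.
By (C) again, $k$ does not reach $(8,6)$, so $h$ reaches $(6,8)$.
If both profiles reach $(5,9)$, this contradicts Claim~\ref{claim:twosided}.
Otherwise $h$ reaches $(9,5)$, $(6,8)$ and $(7,7)$.
Then $249$, $168$ and $357$ are all heavy for $h$, which contradicts (B).
\end{proof}

\begin{note}\label{note:fractional}
Applying Lemmas~\ref{lemma:rank} and~\ref{lemma:cut} to minimum fractional covers gives a bound with no error term.
For every positive integer $\delta$, every 2-colored linear 3-uniform hypergraph with minimum degree at least $\delta$ has a monochromatic fractional matching of weight at least $3\delta/7$.
\end{note}

\section{Handling Many Colors}\label{sec:many}

For many colors we use only one vertex, namely one of least total weight.
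Its edges account for almost all the weight of the covers, and too little remains to cover the other edges.

\begin{lemma}\label{lemma:many}
Let $r\geq 10$ and $\delta\geq1$ be integers.
Every $r$-colored linear 3-uniform hypergraph $H$ with minimum degree at least $\delta$ has a monochromatic fractional matching of weight at least $\delta/r$.
\end{lemma}

\begin{proof}
Let $H$ have $n\geq 2\delta+1$ vertices and put $a=\delta/r$.
Suppose that for each $i=1,\dots,r$ the edges of color $i$ have a fractional cover $f_i$ of total weight less than $a$.
Let $s=f_1+\dots+f_r$, so that $\sum_ys(y)<\delta$.
Choose a vertex $v$ that minimizes $s$, and write
$$\epsilon_i=f_i(v),\qquad \epsilon=s(v)=\epsilon_1+\dots+\epsilon_r<\frac\delta n<\frac12.$$

Take $\delta$ edges through $v$ and delete $v$ from them.
This leaves $\delta$ disjoint pairs, and we give each pair the color of its edge.
Let $m_i$ be the number of pairs of color $i$, let $V_i$ be their union, and let $V_0$ consist of all vertices in no pair.
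A pair $\{y,y'\}$ of color $i$ has $f_i(y)+f_i(y')\geq1-\epsilon_i$.
Therefore $m_i(1-\epsilon_i)<a$, and since $\epsilon_i<1/2$,
\begin{equation}\label{eq:mi}
m_i<a(1+2\epsilon_i)<2a.
\end{equation}

Define the \emph{surplus} of the two vertices of such a pair to be
$$\sigma(y)=\sigma(y')=s(y)+s(y')-(1-\epsilon_i)\geq 0,$$
and let $\sigma(y)=s(y)$ for $y\in V_0$.
As $\sum_im_i=\delta>\sum_ys(y)$, we obtain
\begin{equation}\label{eq:surplus}
0\leq\sum_y\sigma(y)\leq 2\Big(\sum_ys(y)-\sum_im_i(1-\epsilon_i)\Big)<2\sum_im_i\epsilon_i\leq4a\epsilon.
\end{equation}
In particular $\epsilon>0$.

Next we observe that for every vertex $y$ and every color $i$,
\begin{equation}\label{eq:weights}
f_i(y)\leq\begin{cases}\sigma(y)&\text{if }y\notin V_i,\\ \sigma(y)+1-\epsilon&\text{if }y\in V_i.\end{cases}
\end{equation}
This is clear for $y\in V_0$.
Otherwise let $\{y,y'\}$ be the pair containing $y$, and let $j$ be its color.
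If $j\neq i$, then
$$s(y)+s(y')\geq f_i(y)+f_j(y)+f_j(y')\geq f_i(y)+1-\epsilon_j,$$
which gives the first case.
If $j=i$, then $f_i(y)\leq s(y)=\sigma(y)+1-\epsilon_i-s(y')$, and $s(y')\geq\epsilon$ by the choice of $v$.
This gives the second case.

Call an edge \emph{scattered} if it has at most one vertex in each of $V_1,\dots,V_r$.
If $e$ is a scattered edge of color $i$, then $\sum_{y\in e}f_i(y)\geq1$, and~\eqref{eq:weights} implies
$$\sum_{y\in e}\sigma(y)\geq\epsilon.$$
Every vertex lies in fewer than $n/2$ edges, so by~\eqref{eq:surplus} there are fewer than $2an$ scattered edges.
Each remaining edge contains two vertices of the same $V_i$.
By linearity and~\eqref{eq:mi}, the number of these is at most
$$\sum_i\binom{2m_i}{2}\leq 2a\sum_im_i(1+2\epsilon_i)\leq 2a\delta+8a^2\epsilon\leq 2a\delta+4a^2.$$
Since $H$ has at least $n\delta/3$ edges, we conclude that $n\delta/3<2an+2a\delta+4a^2$.
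Dividing by $n\delta$ and using $\delta<n/2$ yields
$$\frac13<\frac3r+\frac2{r^2},$$
which is false for $r\geq10$.
\end{proof}

\section{Rounding the Fractional Matching}\label{sec:round}

\begin{lemma}\label{lemma:round}
Let $r\geq 1$ and $0<c\leq1$.
Suppose that for every positive integer $d$, every $r$-colored linear 3-uniform hypergraph with minimum degree at least $d$ has a monochromatic fractional matching of weight at least $cd$.
Then for each $\gamma>0$ there is $\delta_0$ such that every $r$-colored linear 3-uniform hypergraph with minimum degree at least $\delta\geq\delta_0$ has a monochromatic matching with at least $(c-\gamma)\delta$ edges.
\end{lemma}

We will use the following extension, due to Kahn, of the theorem of Frankl and R\"odl~\cite{FR} on almost perfect matchings.
We state it only for triples.

\begin{theorem}[{\cite[Theorem 1.2]{Kahn}}]\label{thm:Kahn}
For every $\eta>0$ there is $\zeta>0$ with the following property.
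Let $x$ be a fractional matching of a 3-uniform hypergraph $G$ such that, for every two distinct vertices, the edges containing both have total weight less than $\zeta$.
Then $G$ has a matching with at least $(1-\eta)\sum_ex(e)$ edges.
\end{theorem}

In a linear hypergraph the hypothesis says simply that every edge has weight less than $\zeta$.
We arrange this by repeatedly discarding edges of large weight and then averaging, in the spirit of Ferber and Jain~\cite{FJ}.

\begin{proof}[Proof of Lemma~\ref{lemma:round}]
We may assume that $\gamma<1$ and that $\delta$ is an integer.
Take $\zeta$ from Theorem~\ref{thm:Kahn} with $\eta=\gamma/2$, fix an integer $K>2/\zeta$, and let $\delta_0=2rK^2/\gamma$.

Let $H_1$ be the given hypergraph.
For $j=1,\dots,rK$, choose a monochromatic fractional matching $x_j$ of $H_j$ of largest weight, and form $H_{j+1}$ by deleting the edges $e$ with $x_j(e)>1/K$.
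In each step a vertex loses fewer than $K$ edges.
Hence every $H_j$ has minimum degree at least $\delta-rK^2$, and every $x_j$ has weight at least $c(\delta-rK^2)$.

Some $K$ of the $x_j$ have the same color.
Their average $x$ is a fractional matching of that color, again of weight at least $c(\delta-rK^2)$.
An edge has weight above $1/K$ in at most one $x_j$, because it is deleted as soon as this happens.
Thus for every edge $e$,
$$x(e)\leq\frac1K\left(1+\frac{K-1}{K}\right)<\frac2K<\zeta.$$
Theorem~\ref{thm:Kahn} now gives a monochromatic matching with at least
$$(1-\gamma/2)\,c\,(\delta-rK^2)\geq(1-\gamma/2)^2c\delta\geq(c-\gamma)\delta$$
edges.
\end{proof}

\section{Constructing the Colorings}\label{sec:construct}

\begin{lemma}\label{lemma:construct}
Let $n$ be admissible.
\begin{enumerate}
\item\label{con:two} If $n\geq43$, then $m_2(n)\leq\lceil 3(n+1)/14\rceil$.
\item\label{con:many} For every $r$, we have $m_r(n)\leq\lceil(n+1)/(2r)\rceil$.
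\end{enumerate}
\end{lemma}

The systems that we color are supplied by two classical results.

\begin{theorem}[\cite{DW}]\label{thm:DW}
If $v$ and $n$ are admissible and $n\geq2v+1$, then some Steiner triple system on $n$ vertices has a subsystem on $v$ vertices.
\end{theorem}

\begin{theorem}[\cite{SS}]\label{thm:SS}
For every admissible $n$, some Steiner triple system on $n$ vertices has a set of at least $(n-1)/2$ vertices that contains no edge.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lemma:construct}]
To prove~(\ref{con:two}), let $v$ be the largest admissible order with $v\leq(n-1)/2$.
Consecutive admissible orders differ by at most 4, so $v\geq(n-7)/2$.
By Theorem~\ref{thm:DW} there is a system on $n$ vertices with a subsystem on a set $A$ of $v$ vertices.
Put $b=\lceil3(n+1)/14\rceil$.
For $n\geq43$ we have $2b+1\leq(n+1)/2\leq n-v$, so we can split the vertices outside $A$ into a set $B$ of size $2b+1$ and a remainder $C$.

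Color an edge blue if it has at least two vertices in $B$, and red otherwise.
A blue matching has at most $b$ edges.
For red, give weight $1/3$ to the vertices of $A$, weight $2/3$ to those of $C$, and weight 0 to those of $B$.
An edge inside $A$ receives weight 1.
Any other red edge has at most one vertex in $A$, since $A$ spans a subsystem, and at most one vertex in $B$.
So it has at least two vertices in $C$, or one vertex in each of $A$, $B$ and $C$, and it too receives weight at least 1.
The number of edges in a red matching is therefore at most the total weight, which is
$$\frac v3+\frac23(n-v-2b-1)=\frac{2n-v-4b-2}{3}\leq\frac13\left(\frac{3(n+1)}2-4b\right)\leq b.$$

To prove~(\ref{con:many}), take the system from Theorem~\ref{thm:SS}.
It has a set of at most $(n+1)/2$ vertices that meets every edge.
Split this set into parts $U_1,\dots,U_r$ of size at most $\lceil(n+1)/(2r)\rceil$, and color each edge with the least $i$ for which it meets $U_i$.
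A matching of color $i$ has at most $|U_i|$ edges.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:many} and~\ref{thm:degree}}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The hypothesis of Lemma~\ref{lemma:round} holds with $r=2$ and $c=3/7$ by Note~\ref{note:fractional}.
It holds with $r\geq10$ and $c=1/r$ by Lemma~\ref{lemma:many}.
In both cases the conclusion of Lemma~\ref{lemma:round} is the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:many}]
A Steiner triple system on $n$ vertices is linear and has minimum degree $(n-1)/2$.
So for $r=2$ and for each $r\geq10$, Theorem~\ref{thm:degree} gives
$$m_r(n)\geq\left(\frac{c_r}{2}-o(1)\right)n.$$
Here $c_2/2=3/14$, and $c_r/2=1/(2r)$ for $r\geq10$.
The matching upper bounds are the two parts of Lemma~\ref{lemma:construct}.
\end{proof}

\section{Concluding Remarks}

The same colorings show that the constants in Theorem~\ref{thm:degree} cannot be increased.
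For two colors, the fractional problem in Steiner triple systems is determined up to an additive constant.
Indeed, Note~\ref{note:fractional} guarantees weight $3(n-1)/14$, while in the coloring of Lemma~\ref{lemma:construct}(\ref{con:two}) both colors have fractional covers of weight at most $3n/14+2$.
The error term in Theorem~\ref{thm:main} thus comes from the rounding, and it would be interesting to know whether $m_2(n)=3n/14+O(1)$.

DeBiasio and Tait also asked for the longest monochromatic loose path or cycle in a 2-colored Steiner triple system~\cite[Problem~7.4(ii)]{DT}.
We have not determined this.

Finally, we have not found the constant for $3\leq r\leq9$.
The beginning of the proof of Lemma~\ref{lemma:many} does apply to every $r$.
If all the covers have weight less than $a=\delta/(r+1)$, then~\eqref{eq:mi} still holds, and summing it over $i$ gives the contradiction $\delta<a(r+2\epsilon)<\delta$.
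Together with Lemmas~\ref{lemma:round} and~\ref{lemma:construct}, this shows that for every fixed $r$,
$$\left(\frac1{2r+2}-o(1)\right)n\leq m_r(n)\leq\left(\frac1{2r}+o(1)\right)n.$$
The upper bound is not tight for one or two colors.
We know of no better coloring with three or more colors, and we suspect that there is none.

\begin{conj}
For every fixed $r\geq3$, we have $m_r(n)=(1/(2r)+o(1))n$.
\end{conj}

\end{document}
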